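\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\bar{\partial}}

\begin{document}
\title[Quadratic hyponormality and subnormality]{Quadratically hyponormal operators are subnormal \\ unless their adjoints have a disc of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quadratically hyponormal operator is subnormal whenever the point spectrum of its adjoint has empty interior. We also show that, for every $k\geq 2$, pure (weakly) $k$-hyponormal operators have exactly the same spectra as pure subnormal operators.
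\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ is a complex Hilbert space and $\mathcal{L}(\HH)$ is its algebra of bounded operators. We call $T\in\mathcal{L}(\HH)$ \textit{hyponormal} when $[T^*,T]:=T^*T-TT^*\geq 0$, \textit{subnormal} when it is the restriction of a normal operator to an invariant subspace, and \textit{pure} when it has no nonzero reducing subspace on which it is normal. For $k\geq 1$, $T$ is $k$-\textit{hyponormal} if
\begin{equation}\label{khyp}
\sum_{i,j=0}^{k}\langle T^{i}x_{j},T^{j}x_{i}\rangle\geq 0\qquad(x_0,\dots,x_k\in\HH),
\end{equation}
and \textit{weakly $k$-hyponormal} if $p(T)$ is hyponormal for all polynomials $p$ of degree at most $k$. Weakly $2$-hyponormal operators are called \textit{quadratically hyponormal}. By the theorem of Bram and Halmos, subnormality amounts to (\ref{khyp}) for all $k$. For $k\geq2$ one has (\cite{Con}, \cite{CMX})
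\begin{multline}\label{chain}
\text{subnormal}\ \Rightarrow\ k\text{-hyponormal}\ \Rightarrow\ \text{weakly }k\text{-hyponormal}\\
\Rightarrow\ \text{quadratically hyponormal}\ \Rightarrow\ \text{hyponormal}.
\end{multline}

The intermediate classes in (\ref{chain}) have been studied mainly through examples that separate them. Curto \cite{Cu} showed that quadratic hyponormality does not imply $2$-hyponormality, and Jung and Park \cite{JP} showed that weak $3$-hyponormality does not either. Curto and S.H. Lee \cite{CL} found a weakly $4$-hyponormal operator which is not $3$-hyponormal. All of these examples are unilateral weighted shifts, so in each case the adjoint has a disc of eigenvalues.

In this paper we prove that such a disc is unavoidable: \textit{if $T$ is quadratically hyponormal and not subnormal, then the point spectrum $\sigma_p(T^*)$ contains an open disc.} Thus the first four conditions in (\ref{chain}) are equivalent as soon as $\sigma_p(T^*)$ has empty interior, and in particular whenever the spectrum $\sigma(T)$ is nowhere dense. This comes from a decomposition of Wold type (Theorem \ref{main}): a quadratically hyponormal operator on a separable space is subnormal on a canonical invariant subspace, whose orthogonal complement is spanned by eigenvectors of $T^*$. A local form of the argument determines the spectra of the pure operators in each intermediate class (Theorem \ref{spectra}). Both theorems are false for hyponormal operators.

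The proofs use a family of isometries $U_a$ which, for normal $T$, are the multiplications by $(\bar z-\bar a)/(z-a)$. This function is $\pi$ times a fundamental solution of $\db^2$, so the distribution $\pi^{-1}\db_a^2U_a$ is a candidate for a spectral measure. The main new step is an inequality for the values of $U_a$ at the four vertices of a square, obtained from the hyponormality of $(T-c)^2$, where $c$ is the center of the square. Shrinking the square gives a differential equation (Lemma \ref{key}), which forces the candidate to be a measure.

We now recall the results on subnormal operators that we need. For compact $K\subset\CC$, let $R(K)$ be the closure in $C(K)$ of the rational functions with poles off $K$. The set $K\supseteq\sigma(T)$ is a \textit{spectral set} for $T$ if $\|r(T)\|\leq\sup_K|r|$ for all such functions $r$. The spectrum of a subnormal operator $T$ is a spectral set, and $T$ is normal if in addition $R(\sigma(T))=C(\sigma(T))$ \cite{Con}. Agler \cite{Ag} proved that a contraction $T$ is subnormal if and only if
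\begin{equation}\label{agler}
\sum_{j=0}^{n}(-1)^j\binom{n}{j}\|T^jh\|^2\geq0\qquad(n\geq1,\ h\in\HH).
\end{equation}
Clancey and Putnam \cite{ClPu} proved that a nonempty compact set $K$ is the spectrum of a pure subnormal operator if and only if
\begin{equation}\label{cp}
R(K\cap\overline{\Delta})\neq C(K\cap\overline{\Delta})\quad\text{for every open disc $\Delta$ that meets $K$.}
\end{equation}
S. Brown \cite{Br1} proved that subnormal operators have nontrivial invariant subspaces when $\dim\HH>1$. Thomson \cite{Th} proved that if $T$ is subnormal, not normal, and has a cyclic vector $h$, then there are an open disc $\Delta$ and a constant $C$ such that
\begin{equation}\label{bpe}
|p(a)|\leq C\|p(T)h\|\qquad(a\in\Delta,\ p\in\CC[z]).
\end{equation}

At the other end of (\ref{chain}), $K$ is the spectrum of a pure hyponormal operator exactly when $K\cap\Delta$ has positive area for every open disc $\Delta$ that meets $K$ (\cite{Put}, \cite{CaPi}). A hyponormal operator has an invariant subspace if $R(\sigma(T))\neq C(\sigma(T))$ \cite{Br2}; see \cite{MT} for recent work on the remaining case. Less has been known between the two ends. Prunaru \cite{Pr} obtained invariant subspaces under the assumption that $p(T)$ is hyponormal for every polynomial $p$. Curto and W.Y. Lee \cite{CuLe} began a model theory for $2$-hyponormal operators, continued in \cite{CJP}. Two questions that arise in that program are whether a $2$-hyponormal operator has an invariant subspace, and whether its spectrum is a spectral set when $R(\sigma(T))=C(\sigma(T))$. Corollary \ref{cor} answers both affirmatively, under the weaker hypothesis of quadratic hyponormality.

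Some of our tools have earlier sources. The operator $\Lambda$ below comes from the first step of the matrix construction of normal extensions (\cite{An}, \cite{CuLe}), and the second component of $U_a$ corresponds to the bounded local resolvent of hyponormal theory \cite{Cl}. The operator $\db^2$ appears in Putinar's subscalar model \cite{Pu}. The scalar prototype of our argument is the theorem of Trent and Wang \cite{TW} that $R(K)+\bar zR(K)$ is dense in $C(K)$ for nowhere dense $K$; it rests on the continuity, away from atoms, of the convolution of a measure with $\bar z/z$.

\section{Main Results}

For $T\in\mathcal{L}(\HH)$, $a\in\CC$ and $h\in\HH$, write
\[
T_a:=T-a,\qquad \RR_a:=\overline{T_a\HH}=(\ker T_a^*)^{\perp},\qquad \Gamma(h):=\{a\in\CC:h\in\RR_a\}.
\]
The set $\Gamma(h)$ is a $G_\delta$, being the zero set of the nonnegative upper semicontinuous function $a\mapsto\inf_x\|h-T_ax\|$. We identify $\HH$ with the first summand of $\KK:=\HH\oplus\HH$, and let $P$ be the projection of $\KK$ onto $\HH$. Inner products are linear in the first variable, $dA$ is area measure, and $\db:=\frac12(\partial_x+i\partial_y)$.

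Our starting point is a simple consequence of hyponormality.

\begin{proposition}\label{iso}
Let $S$ be hyponormal, and define $\Lambda^S_a:\HH\to\KK$ by $\Lambda^S_ax:=S_a^*x\oplus[S^*,S]^{1/2}x$. Then
\begin{equation}\label{swap}
\langle\Lambda^S_ax,\Lambda^S_by\rangle=\langle S_bx,S_ay\rangle\qquad(a,b\in\CC,\ x,y\in\HH).
\end{equation}
Hence there is a unique isometry $U^S_a:\overline{S_a\HH}\to\KK$ with $U^S_aS_a=\Lambda^S_a$.
\end{proposition}

\begin{proof}
We have $S_bS_a^*+[S^*,S]=S_a^*S_b$, which is (\ref{swap}). Now take $a=b$ and $x=y$.
\end{proof}

From now on $T$ is quadratically hyponormal. Put $\Lambda_a:=\Lambda^T_a$, $\Lambda:=\Lambda_0$ and $U_a:=U^T_a$; note that $\Lambda_ax=\Lambda x-\bar ax$. For $c\in\CC$ and $\alpha\neq0$, the operator $S:=T_c^2$ is hyponormal, and $S-\alpha^2=T_{c+\alpha}T_{c-\alpha}$. The kernel of $(S-\alpha^2)^*$ is $\ker T_{c+\alpha}^*+\ker T_{c-\alpha}^*$, so we obtain an isometry
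\[
V_{c,\alpha}:=U^S_{\alpha^2}:\RR_{c+\alpha}\cap\RR_{c-\alpha}\to\KK.
\]

\begin{lemma}\label{alg}
(i) If $h\in\RR_a$ and $b\in\CC$, then $\Lambda_b^*U_ah=T_a^*h+(a-b)PU_ah$.\newline
(ii) If $\alpha\neq0$ and $h\in\RR_{c+\alpha}\cap\RR_{c-\alpha}$, then
\[
2\alpha\,PV_{c,\alpha}h=T_{c-\alpha}^*PU_{c+\alpha}h-T_{c+\alpha}^*PU_{c-\alpha}h.
\]
(iii) If $\alpha,\beta\neq0$, $h\in\RR_{c+\alpha}\cap\RR_{c-\alpha}$ and $g\in\RR_{c+\beta}\cap\RR_{c-\beta}$, then
\begin{equation}\label{four}
4\alpha\bar\beta\langle V_{c,\alpha}h,V_{c,\beta}g\rangle+4\bar\alpha\beta\langle h,g\rangle
=\sum_{\epsilon,\eta=\pm1}\epsilon\eta\,|\epsilon\alpha+\eta\beta|^2\langle U_{c+\epsilon\alpha}h,U_{c+\eta\beta}g\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Each identity is continuous in the vectors involved, so it is enough to check it on dense subspaces.

(i) Let $h=T_ax$. By (\ref{swap}), $\Lambda_b^*U_ah=T_a^*T_bx=T_a^*h+(a-b)T_a^*x$, and $T_a^*x=PU_ah$.

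(ii) Put $a:=c+\alpha$ and $b:=c-\alpha$, and let $h=T_aT_bx$. The right side is $T_a^*T_b^*(T_b-T_a)x=2\alpha T_a^*T_b^*x$, and $T_a^*T_b^*x=PV_{c,\alpha}h$.

(iii) Replacing $T$ by $T_c$, we may assume that $c=0$. Let $h=(T^2-\alpha^2)x$ and $g=(T^2-\beta^2)y$. Define a linear functional on $\CC[\zeta,w]$ by $\ell(\zeta^mw^n):=\langle T^mx,T^ny\rangle$. Using (\ref{swap}) for $T^2$ and for $T$, we get
\begin{align*}
\langle h,g\rangle&=\ell\big((\zeta^2-\alpha^2)(w^2-\bar\beta^2)\big),\\
\langle V_{0,\alpha}h,V_{0,\beta}g\rangle&=\ell\big((\zeta^2-\beta^2)(w^2-\bar\alpha^2)\big),\\
\langle U_{\epsilon\alpha}h,U_{\eta\beta}g\rangle&=\ell\big((\zeta-\eta\beta)(\zeta+\epsilon\alpha)(w-\epsilon\bar\alpha)(w+\eta\bar\beta)\big).
\end{align*}
Grouping the terms with $\eta=\epsilon$ and those with $\eta=-\epsilon$, we see that the right side of (\ref{four}) is the value of $\ell$ at
\begin{multline*}
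2|\alpha+\beta|^2\big[(\zeta^2-\alpha\beta)(w^2-\bar\alpha\bar\beta)-|\alpha-\beta|^2\zeta w\big]\\
-2|\alpha-\beta|^2\big[(\zeta^2+\alpha\beta)(w^2+\bar\alpha\bar\beta)-|\alpha+\beta|^2\zeta w\big].
\end{multline*}
This polynomial equals
\[
4(\alpha\bar\beta+\bar\alpha\beta)(\zeta^2w^2+|\alpha\beta|^2)-4(|\alpha|^2+|\beta|^2)(\bar\alpha\bar\beta\zeta^2+\alpha\beta w^2),
\]
and so does $4\alpha\bar\beta(\zeta^2-\beta^2)(w^2-\bar\alpha^2)+4\bar\alpha\beta(\zeta^2-\alpha^2)(w^2-\bar\beta^2)$.
\end{proof}

In the next three statements we fix a vector $h\in\HH$ and an open set $G\subseteq\CC$, and we assume that
\begin{equation}\label{dense}
\Gamma:=\Gamma(h)\cap G\quad\text{is dense in }G.
\end{equation}

\begin{lemma}\label{cont}
There are a countable set $Z\subseteq G\setminus\Gamma$ and a weakly continuous function $u:G\setminus Z\to\KK$ such that $\|u(a)\|\leq\|h\|$ for all $a$, and $u(a)=U_ah$ for $a\in\Gamma$.
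\end{lemma}

\begin{proof}
For $a\in\Gamma$ put $u(a):=U_ah$ and $\xi(a):=T_a^*Pu(a)$. If $a=c+\alpha$ and $b=c-\alpha$ are distinct points of $\Gamma$, then Lemma \ref{alg}(ii) reads
\begin{equation}\label{diff}
(a-b)PV_{c,\alpha}h=\xi(a)-\xi(b)+(\bar a-\bar b)P(u(a)+u(b)).
\end{equation}
Thus $\|\xi(a)-\xi(b)\|\leq3|a-b|\,\|h\|$, and $\xi$ extends to a Lipschitz function on $G$.

Now fix any $c\in G$, and let $Q_c$ be the projection of $\KK$ onto $(T_c\HH+\Lambda_c\HH)^{\perp}$. For $y\in\HH$, as $a\to c$ in $\Gamma$, we have
\begin{align*}
\langle u(a),T_cy\rangle&=\langle\xi(a)+(\bar a-\bar c)Pu(a),y\rangle\longrightarrow\langle\xi(c),y\rangle,\\
\langle u(a),\Lambda_cy\rangle&=\langle T_a^*h+(a-c)Pu(a),y\rangle\longrightarrow\langle T_c^*h,y\rangle,
\end{align*}
where the second line uses Lemma \ref{alg}(i). Since $u$ is bounded, $(I-Q_c)u(a)$ converges weakly to a vector $w_c$. When $c\in\Gamma$, the two limits are the values at $a=c$, so $w_c=(I-Q_c)u(c)$.

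For $x\in\HH$ we have $Q_cT_ax=(c-a)Q_cx$ and $Q_c\Lambda_ax=(\bar c-\bar a)Q_cx$. Therefore $(c-a)Q_cU_a=(\bar c-\bar a)Q_c$ on $\RR_a$, and
\begin{equation}\label{jump}
u(a)-\frac{\bar c-\bar a}{c-a}\,Q_ch\longrightarrow w_c\quad\text{weakly, as $a\to c$ in $\Gamma\setminus\{c\}$.}
\end{equation}

We claim that $Z:=\{c\in G:Q_ch\neq0\}$ is countable. Let $f(a):=\langle u(a),h\rangle$ for $a\in\Gamma$. By (\ref{dense}) and (\ref{jump}), the diameter of $\{f(a):a\in\Gamma,\ 0<|a-c|<r\}$ tends to $2\|Q_ch\|^2$ as $r\to0$; this holds at every $c\in G$. Given $c\in G$ and $\delta>0$, (\ref{jump}) also provides a punctured disc centered at $c$ on which $f$ is within $\delta$ of a continuous function. Hence $\|Q_{c'}h\|^2\leq\delta$ for every $c'$ in that punctured disc. So the set $\{c\in G:\|Q_ch\|^2>\delta\}$ has no accumulation point in $G$, and the claim follows.

If $c\in\Gamma$, then $h\in\overline{T_c\HH}$ and $u(c)\in\overline{\Lambda_c\HH}$, so $c\notin Z$ and $w_c=u(c)$. We may therefore extend $u$ by setting $u(c):=w_c$ for all $c\in G\setminus Z$. By (\ref{jump}), $u(c)$ is the weak limit of $u(a)$ as $a\to c$ in $\Gamma$. As this holds at every point of $G\setminus Z$, the extension is weakly continuous and bounded by $\|h\|$.
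\end{proof}

The function $u$ is weakly continuous off a countable set, so its range lies in a separable subspace and it is strongly measurable. Thus $u\in L^1_{\mathrm{loc}}(G;\KK)$. By weak continuity, the identities
\begin{equation}\label{ext}
\xi(a)=T_a^*Pu(a),\qquad \Lambda^*u(a)=T_a^*h+aPu(a)
\end{equation}
hold on all of $G\setminus Z$. We come to the main step.

\begin{lemma}\label{key}
For every $\phi\in C_c^\infty(G)$,
\[
\int(\db\phi)\,\xi\,dA=2\int\phi\,Pu\,dA.
\]
\end{lemma}

\begin{proof}
For $\alpha\neq0$ and $c\pm\alpha\in G\setminus Z$, let
\begin{align*}
d(c,\alpha)&:=u(c+\alpha)-u(c-\alpha),\\
\Omega(c,\alpha)&:=\frac{\xi(c+\alpha)-\xi(c-\alpha)}{2\alpha}+\frac{\bar\alpha}{\alpha}P\big(u(c+\alpha)+u(c-\alpha)\big).
\end{align*}
We first show that, if $t>0$ and the four points $c\pm t$, $c\pm it$ lie in $G\setminus Z$, then
\begin{equation}\label{square}
\|\Omega(c,t)-\Omega(c,it)\|^2\leq\|d(c,t)\|\,\|d(c,it)\|.
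\end{equation}
Since $\Gamma$ is a dense $G_\delta$ in $G$, Baire's theorem gives nonzero $\alpha_n\to t$ and $\beta_m\to it$ with $c\pm\alpha_n\in\Gamma$ and $c\pm\beta_m\in\Gamma$. Passing to subsequences, we may assume that $V_{c,\alpha_n}h\to v$ and $V_{c,\beta_m}h\to v'$ weakly. Then $\|v\|,\|v'\|\leq\|h\|$. By (\ref{diff}) and Lemma \ref{cont}, $Pv=\Omega(c,t)$ and $Pv'=\Omega(c,it)$.

Apply (\ref{four}) with $g=h$, $\alpha=\alpha_n$ and $\beta=\beta_m$. Let $m\to\infty$ first and then $n\to\infty$, so that only one argument of each inner product varies at a time. Since $|\epsilon t+\eta it|^2=2t^2$, we obtain
\[
-4it^2\langle v,v'\rangle+4it^2\|h\|^2=2t^2\langle d(c,t),d(c,it)\rangle,
\]
that is, $\langle v,v'\rangle=\|h\|^2+\frac i2\langle d(c,t),d(c,it)\rangle$. Consequently,
\[
\|v-v'\|^2\leq2\|h\|^2-2\operatorname{Re}\langle v,v'\rangle\leq\|d(c,t)\|\,\|d(c,it)\|,
\]
which implies (\ref{square}).

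Let $\phi\in C_c^\infty(G)$. For each small $t>0$, (\ref{square}) holds at all but countably many points $c$ of the support of $\phi$. Translation is continuous in $L^1_{\mathrm{loc}}(G;\KK)$, so $\int|\phi|\,\|d(\cdot,\alpha)\|\,dA\to0$ as $\alpha\to0$. By (\ref{square}) and the Cauchy--Schwarz inequality,
\[
\int\phi\,\big(\Omega(\cdot,t)-\Omega(\cdot,it)\big)\,dA\longrightarrow0\qquad(t\to0).
\]
On the other hand, moving the translations onto $\phi$ gives
\begin{align*}
\int\phi\,\Omega(\cdot,t)\,dA&\longrightarrow\int\big(-(\partial_x\phi)\,\xi+2\phi\,Pu\big)\,dA,\\
\int\phi\,\Omega(\cdot,it)\,dA&\longrightarrow\int\big(i(\partial_y\phi)\,\xi-2\phi\,Pu\big)\,dA.
\end{align*}
The two limits are equal, and this is the assertion.
\end{proof}

Let $z$ denote the coordinate function, and define a linear map $J:C_c^\infty(G)\to\KK$ by
\[
J(\phi):=\frac1\pi\int(\db^2\phi)\,u\,dA.
\]

\begin{proposition}\label{measure}
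(i) $T^*PJ(\phi)=PJ(\bar z\phi)$ and $\Lambda^*J(\phi)=PJ(z\phi)$ for $\phi\in C_c^\infty(G)$.\newline
(ii) There is a positive Radon measure $\mu$ on $G$ such that
\[
\langle J(\phi),J(\psi)\rangle=\int\phi\bar\psi\,d\mu\qquad(\phi,\psi\in C_c^\infty(G)).
\]
\end{proposition}

\begin{proof}
(i) By (\ref{ext}), and by Lemma \ref{key} applied to $\db\phi$,
\[
\pi T^*PJ(\phi)=\int(\db^2\phi)(\xi+\bar zPu)\,dA=\int(2\db\phi+\bar z\,\db^2\phi)Pu\,dA=\pi PJ(\bar z\phi).
\]
The second identity follows from (\ref{ext}), because $\db^2(z\phi)=z\,\db^2\phi$ and the function $a\mapsto T_a^*h$ is annihilated by $\db^2$.

(ii) For $b\in\CC$ and $x\in\HH$, part (i) gives
\[
\langle J((\bar z-\bar b)\phi),\Lambda_bx\rangle=\langle J(|z-b|^2\phi),x\rangle=\langle J((z-b)\phi),T_bx\rangle .
\]
If $b\in\Gamma$, we can let $T_bx$ tend to $h$, and then $\Lambda_bx$ tends to $u(b)$. Thus
\[
\langle J(\bar z\phi),u(b)\rangle-\langle J(\phi),b\,u(b)\rangle=\langle J(z\phi),h\rangle-b\langle J(\phi),h\rangle .
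\]
By Lemma \ref{cont}, this holds for every $b\in G\setminus Z$. Multiply by the complex conjugate of $\pi^{-1}\db^2\psi(b)$ and integrate. The right side is affine in $b$, so it contributes nothing, and we get
\[
\langle J(\bar z\phi),J(\psi)\rangle=\langle J(\phi),J(z\psi)\rangle .
\]
Interchanging $\phi$ and $\psi$ gives the same identity with $z$ and $\bar z$ interchanged. Therefore
\begin{equation}\label{adj}
\langle J(q\phi),J(\psi)\rangle=\langle J(\phi),J(\bar q\psi)\rangle
\end{equation}
for every polynomial $q$ in $z$ and $\bar z$. Any $q\in C_c^\infty(G)$ is a limit of such polynomials in the $C^2$ norm on the supports of $\phi$ and $\psi$. Since $\pi\|J(\phi)\|\leq\|h\|\,\|\db^2\phi\|_{L^1}$, (\ref{adj}) holds for these $q$ as well.

Set $\mu(\phi):=\langle J(\phi),J(\chi)\rangle$, where $\chi\in C_c^\infty(G)$ is real and equals $1$ on the support of $\phi$. If $\chi'$ is another such function, then by (\ref{adj})
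\[
\langle J(\phi),J(\chi-\chi')\rangle=\langle J(\chi),J(\bar\phi(\chi-\chi'))\rangle=0,
\]
so $\mu$ is a well-defined linear functional. Taking $\chi=1$ on the supports of both $\phi$ and $\psi$, we get $\langle J(\phi),J(\psi)\rangle=\langle J(\phi),J(\psi\chi)\rangle=\mu(\phi\bar\psi)$. Finally, if $\phi\geq0$ and $\delta>0$, then $\phi+\delta\chi^2$ is the square of the test function $\chi\sqrt{\phi+\delta}$. Hence $\mu(\phi)+\delta\mu(\chi^2)\geq0$, and so $\mu(\phi)\geq0$. A positive linear functional on $C_c^\infty(G)$ is given by a Radon measure.
\end{proof}

We can now prove the decomposition theorem.

\begin{theorem}\label{main}
Let $T\in\mathcal{L}(\HH)$ be quadratically hyponormal, and let
\[
\Sub:=\big\{h\in\HH:\ h\perp\ker(T-a)^*\text{ for a dense set of }a\in\CC\big\}.
\]
(i) $\Sub$ is a closed subspace, invariant under every operator that commutes with $T$, and $T|_{\Sub}$ is subnormal.\newline
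(ii) If $\HH$ is separable, then $\Sub^{\perp}=\bigvee_{a\in\Gamma_0}\ker(T-a)^*$ for some dense $G_\delta$ set $\Gamma_0\subseteq\CC$.\newline
(iii) If $T$ is not subnormal, then $\sigma_p(T^*)$ contains an open disc.
\end{theorem}

\begin{proof}
(i) Given $h_1,h_2,\ldots\in\Sub$, the set $\bigcap_n\Gamma(h_n)$ is dense by Baire's theorem, and it is contained in $\Gamma(h)$ for every $h$ in the closed span of the $h_n$. So $\Sub$ is a closed subspace. An operator commuting with $T$ leaves each $\RR_a$ invariant, and therefore leaves $\Sub$ invariant.

We may assume that $\|T\|\leq1$. Let $h\in\Sub$, and apply Proposition \ref{measure} with $G=\CC$. For $a\notin\sigma(T)$ we have $u(a)=(\Lambda-\bar a)T_a^{-1}h$, so
\begin{equation}\label{res}
\db u(a)=-T_a^{-1}h\quad\text{and}\quad\db^2u(a)=0\qquad(a\notin\sigma(T)).
\end{equation}
Thus $J(\phi)=0$ when the support of $\phi$ misses $\sigma(T)$, and $\mu$ is carried by $\sigma(T)$. Choose $\chi\in C_c^\infty(\CC)$ equal to $1$ near $\sigma(T)$. An integration by parts, followed by the Cauchy--Green form of the Riesz functional calculus, gives
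\[
J(z^j\chi)=\frac1\pi\int a^j\,\db\chi(a)\,T_a^{-1}h\,dA(a)=T^jh\qquad(j\geq0).
\]
Hence $\|T^jh\|^2=\int|z|^{2j}\,d\mu$, and
\[
\sum_{j=0}^n(-1)^j\binom nj\|T^jh\|^2=\int_{\sigma(T)}(1-|z|^2)^n\,d\mu\geq0 .
\]
This holds for every $h\in\Sub$, so $T|_{\Sub}$ is subnormal by (\ref{agler}).

(ii) Let $\{h_n\}$ be dense in $\Sub$, and put $\Gamma_0:=\bigcap_n\Gamma(h_n)$. Then $\Sub\subseteq\bigcap_{a\in\Gamma_0}\RR_a$, and the reverse inclusion holds because $\Gamma_0$ is dense. Now take orthogonal complements.

(iii) If $\sigma_p(T^*)$ contains no disc, then $\ker T_a^*=\{0\}$ for a dense set of $a$. Thus $\Sub=\HH$, and $T$ is subnormal by (i).
\end{proof}

\begin{corollary}\label{cor}
Let $T\in\mathcal{L}(\HH)$ be quadratically hyponormal (for instance, $2$-hyponormal).\newline
(i) If $\sigma(T)$ has empty interior, then $T$ is subnormal and $\sigma(T)$ is a spectral set for $T$.\newline
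(ii) If $R(\sigma(T))=C(\sigma(T))$, then $T$ is normal.\newline
(iii) If $\dim\HH>1$, then $T$ has a nontrivial invariant subspace. If $T$ is not subnormal, it has a nontrivial hyperinvariant subspace.\newline
(iv) If $T$ is not normal and has a cyclic vector $h$, then (\ref{bpe}) holds for some open disc $\Delta$ and some constant $C$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{main}(iii). In (ii) the spectrum has empty interior, so $T$ is subnormal, and hence normal.

For subnormal $T$, parts (iii) and (iv) are the theorems of Brown and Thomson. Suppose that $T$ is not subnormal. Then for every $a$ in some open disc there is a vector $y_a\neq0$ with $T_a^*y_a=0$. For such $a$, the hyperinvariant subspace $\RR_a$ is proper, and it is nonzero because $T$ is not a scalar. This proves (iii). If $h$ is cyclic, the identity $\langle p(T)h,y_a\rangle=p(a)\langle h,y_a\rangle$ shows that $\langle h,y_a\rangle\neq0$. So the disc is covered by the closed sets
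\[
\{a\in\CC:|p(a)|\leq n\|p(T)h\|\text{ for all }p\in\CC[z]\}\qquad(n\geq1),
\]
and one of them has an interior point by Baire's theorem.
\end{proof}

Next we use Proposition \ref{measure} locally, with no assumption on the rest of the spectrum.

\begin{theorem}\label{spectra}
Let $K\subset\CC$ be compact and nonempty, and let $k\geq2$. The following statements are equivalent.\newline
(i) $K$ is the spectrum of a pure subnormal operator;\newline
(ii) $K$ is the spectrum of a pure $k$-hyponormal operator;\newline
(iii) $K$ is the spectrum of a pure weakly $k$-hyponormal operator;\newline
(iv) $R(K\cap\overline\Delta)\neq C(K\cap\overline\Delta)$ for every open disc $\Delta$ that meets $K$.
\end{theorem}

\begin{proof}
In view of (\ref{chain}) and (\ref{cp}), only (iii) $\Rightarrow$ (iv) needs proof. Let $T$ be pure and quadratically hyponormal, with $\sigma(T)=K$. Let $\Delta$ be an open disc such that $X:=K\cap\overline\Delta$ satisfies $R(X)=C(X)$. We show that $\Delta$ does not meet $K$.

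Since $X$ has empty interior, $\Delta\setminus K$ is dense in $\Delta$. So (\ref{dense}) holds with $G=\Delta$ for every $h\in\HH$. Fix $h$, and let $u$, $J$ and $\mu$ be as above. Take $y\in\KK\ominus\HH$, and consider the distribution $F:=\db\langle u,y\rangle$ on $\Delta$. By (\ref{res}), $F$ vanishes on $\Delta\setminus K$. The distribution $\db F$ sends $\phi$ to $\pi\langle J(\phi),y\rangle$, which has modulus at most $\pi\|y\|\,\|\phi\|_{L^2(\mu)}$. Thus $\db F$ is a Radon measure. It follows that $F$ is locally integrable, since locally it differs by a holomorphic function from the Cauchy transform of a finite measure.

For $\chi\in C_c^\infty(\Delta)$, the function $\chi F$ is supported in $X$, and $\nu:=\db(\chi F)$ is a finite measure on $X$. This measure annihilates every function holomorphic near $X$. Since $R(X)=C(X)$, we have $\nu=0$. Then $\chi F$ is entire and compactly supported, so $\chi F=0$. We conclude that $F=0$, and hence that $\langle J(\phi),y\rangle=0$ for all $\phi$. As $y$ was arbitrary, $J$ takes its values in $\HH$.

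The restriction of $\Lambda^*$ to $\HH$ is $T$, so Proposition \ref{measure}(i) becomes
\[
T^*J(\phi)=J(\bar z\phi),\qquad TJ(\phi)=J(z\phi).
\]
The closure of the range of $J$ therefore reduces $T$, and $T$ is normal there. By purity $J=0$, that is, $\db^2u=0$ on $\Delta$. By Weyl's lemma, $r:=-\db Pu$ is a holomorphic function from $\Delta$ to $\HH$. By (\ref{res}), $T_ar(a)=h$ on the dense set $\Delta\setminus K$, and hence on all of $\Delta$.

Since $h$ was arbitrary, $T_a$ is surjective for every $a\in\Delta$. It is also injective, because the eigenspaces of a hyponormal operator are reducing and $T$ is pure. Thus $\Delta\cap K=\emptyset$.
\end{proof}

\begin{remark}
\upshape
Hyponormality is not enough in Theorems \ref{main} and \ref{spectra}. Let $E\subset\mathbb{R}$ be a Cantor set which has positive length in every open interval that meets it, and put $K:=E+iE$. By \cite{CaPi}, $K$ is the spectrum of a pure hyponormal operator $T$. But $K$ has empty interior and connected complement, so $R(K)=C(K)$ by Lavrentiev's theorem, and $T$ is not subnormal.
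\end{remark}

\begin{remark}
\upshape
For no $k$ does $k$-hyponormality alone make the spectrum a spectral set. Let $O$ be the union of two open discs with disjoint closures and centers $a_1,a_2$. For small $\delta>0$,
\[
\langle f,g\rangle_\delta:=\int_Of\bar g\,dA+\delta f(a_1)\overline{g(a_2)}+\delta f(a_2)\overline{g(a_1)}
\]
is an equivalent inner product on the Bergman space of $O$. Let $T$ be multiplication by $z$, so that $\sigma(T)=\overline O$. With $F:=\sum_{j=0}^k\bar z^jf_j$, we have
\[
\sum_{i,j=0}^k\langle T^if_j,T^jf_i\rangle_\delta=\int_O|F|^2\,dA+2\delta\operatorname{Re}\sum_{i,j=0}^ka_1^if_j(a_1)\overline{a_2^jf_i(a_2)} .
\]
Since $\db^{k+1}F=0$, interior elliptic estimates bound the numbers $\db^mF(a_l)$ $(0\leq m\leq k)$, and hence the numbers $f_j(a_l)$, by a constant times $\|F\|_{L^2(O)}$. So $T$ is $k$-hyponormal when $\delta$ is small. The characteristic function $e$ of the first closed disc lies in $R(\overline O)$ by Runge's theorem, and $\langle e,1-e\rangle_\delta=\delta$. Thus the idempotent $e(T)$ is not self-adjoint, and $\|e(T)\|>1$.
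\end{remark}

Finally, combining Theorem \ref{main} with the shifts of \cite{CL}, we find exactly which spectra admit a gap between subnormality and the intermediate classes.

\begin{corollary}
Let $K\subset\CC$ be compact, and let $k\geq2$. The following statements are equivalent.\newline
(i) $K$ has nonempty interior;\newline
(ii) $K$ is the spectrum of a $k$-hyponormal operator which is not $(k+1)$-hyponormal;\newline
(iii) $K$ is the spectrum of a weakly $4$-hyponormal operator which is not $3$-hyponormal;\newline
(iv) $K$ is the spectrum of a quadratically hyponormal operator which is not subnormal.
\end{corollary}

\begin{proof}
Each of (ii) and (iii) implies (iv), and (iv) implies (i) by Corollary \ref{cor}(i). Assume (i). Let $W_x$ be the unilateral shift with weights $\sqrt{x}$ and $\sqrt{(n+2)/(n+3)}$ $(n\geq1)$. By \cite[Theorem 4]{CL}, $W_x$ is $k$-hyponormal exactly when
\[
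0<x\leq H_k:=\frac23\Big(1+\frac{4}{k(k+3)(k^2+3k+4)}\Big),
\]
and it is weakly $4$-hyponormal for $x=667/990>H_3$. Take $x=H_k$ for (ii) and $x=667/990$ for (iii). Choose $a\in\CC$ and $\rho>0$ with $\sigma(a+\rho W_x)\subseteq K$, and let $N$ be a normal operator with spectrum $K$. All the classes in (\ref{chain}) are invariant under affine changes of variable, so $(a+\rho W_x)\oplus N$ has the required properties.
\end{proof}

\end{document}
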